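\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\Om{\Omega}
\def\om{\omega}
\def\e{\varepsilon}
\def\tht{\theta}
\def\Tht{\Theta}
\def\p{\partial}
\def\D{\Delta}
\def\z{\zeta}
\def\Op{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\R{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}

\allowdisplaybreaks

\begin{document}

\title{A short proof of the complete asymptotics\\ of the exit time from a single well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
\noindent{\bf Abstract.} The mean exit time of the overdamped Langevin dynamics from a bounded domain $\Om$ solves the problem
\begin{equation*}
(-\e^2\D+\nabla V\cdot\nabla)u=1\quad\text{in}\quad\Om,\qquad u=0\quad\text{on}\quad\p\Om.
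\end{equation*}
For a potential $V$ with a single, possibly degenerate, well, Borisov and Sultanov showed that $u$ is a multiple of the first eigenfunction plus a boundary layer, up to any power of $\e$. They also expanded the exponentially large multiplier to all orders. We give a short proof of their theorem, including all its error estimates. The proof rests on one weighted uniform estimate, obtained from two explicit barriers and the Harnack inequality. It uses no information on the second eigenvalue. It also improves the exponential weight in the error estimates, and it shows that the expansion of $u$ needs no assumption on the order of the minimum.
\end{quote}

\section{Introduction}

A diffusion with weak noise stays near a stable equilibrium for an exponentially long time. Computing this time is a classical singular perturbation problem. For the overdamped Langevin dynamics
\begin{equation}\label{1.1}
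d\mathbf{Y}=-\nabla V(\mathbf{Y})\,dt+\sqrt2\,\e\,d\mathbf{W},\qquad \mathbf{Y}(0)=x\in\Om,
\end{equation}
the expectation $u(x)$ of the first exit time from $\Om$ solves
\begin{equation}\label{1.2}
-\e^2\D u+\nabla V\cdot\nabla u=1\quad\text{in}\quad\Om,\qquad u=0\quad\text{on}\quad\p\Om.
\end{equation}
We consider the case when the only critical point of $V$ is its minimum and $V$ increases towards the boundary.

The exponential order of $u$ is given by the Freidlin--Wentzell theory \cite[Ch.~4]{FW}. Matkowsky and Schuss \cite{MS} described $u$ formally as a constant corrected by a boundary layer, and they found the constant by integrating the equation against a suitable weight. For a non-degenerate minimum, Nectoux \cite{Ne} proved their leading term by means of capacities.

Helffer and Nier \cite{HN} obtained complete expansions of the small eigenvalues for Morse potentials. More recently, Le~Peutrec, Michel and Nectoux \cite{LMN} expanded the mean exit time to all orders for a class of non-reversible drifts. Their spectral argument assumes non-degeneracy and gives a relative error on compact subsets.

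The theorem of Borisov and Sultanov \cite[Thm.~2.3]{BS} allows a degenerate minimum and states that
\begin{equation*}
u=K\Psi+\textit{boundary layer}+\textit{remainder},
\end{equation*}
where $\Psi$ is the first eigenfunction. Although $K$ is exponentially large, the remainder is small in absolute terms up to the boundary, and exponentially small inside the well. The proof in \cite{BS}, the only one we know, passes to a Schr\"odinger operator in $\R^n$ and bounds its second eigenvalue by a semiclassical limit theorem. It then inverts the operator on the orthogonal complement of the ground state. Uniform bounds are recovered from Sobolev estimates of order about $n/2$ and from a maximum principle outside a shrinking ball.

In the present work these steps are replaced by Lemma~\ref{lm:key}, which bounds a function vanishing at the bottom of the well directly in a weighted uniform norm. The simplification comes from some slack in the theorem. Its estimates involve the weight $e^{V/(2\e^2)}$, whereas $e^{bV/\e^2}$ is a supersolution away from the origin for every $b\in(0,1)$. We can therefore afford to lose a factor $e^{Cr/\e^2}$ in a small fixed ball of radius $r$. A crude chain of Harnack inequalities loses no more than this, whatever the shape of the minimum.

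The ingredients have a history. The boundary layers, the flux identity for $K$, and the device of improving a remainder by taking more terms are used as in \cite{BS}; the first two go back to \cite{MS}. Lemma~\ref{lm:key} is a quantitative form of the exponential leveling studied by Day \cite{Day}. Exponential barriers outside a small ball appear in the work of Ishii and Souganidis \cite[Sect.~3]{IS}. Harnack inequalities on the scale of the noise are used in metastability in \cite[Sect.~4]{BEGK} and, recently, in \cite{WZ}. Pairing a Lyapunov function with local mixing is the idea of Harris' ergodic theorem, see \cite{HM}. No result of these papers is used below. We rely only on the textbook facts listed in Section~\ref{sec:pre}.

Section~\ref{sec:res} contains the statements, and Section~\ref{sec:prob} comments on their probabilistic meaning. The a priori estimates are proved in Section~\ref{sec:pre} and the boundary layers are constructed in Section~\ref{sec:formal}. The last two sections treat the eigenfunction and the solution.

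\section{Problem and main results}\label{sec:res}

Let $\Om\subset\R^n$, $n\geqslant2$, be a bounded domain with a $C^\infty$ boundary, and let $0\in\Om$. In a thin collar $0\leqslant\tau\leqslant\tau_0$ we use the coordinates $(s,\tau)$, where $\tau$ is the distance to $\p\Om$ and $s\in\p\Om$ is the nearest point. By $B_r$ we denote the ball $|x|<r$. We put
\begin{equation*}
h:=\e^2,\qquad \z:=\tau/h,\qquad \Op:=-h\D+\nabla V\cdot\nabla,\qquad \la v,w\ra:=\int_\Om vw\,e^{-V/h}\,dx.
\end{equation*}
Dependence on $h$ is not shown in the notation. All estimates are for small $h$, and the constants $C,c>0$ are independent of $h$.

The potential satisfies the following assumptions.
\begin{itemize}
\item[(A1)] $V\in C^2(\overline\Om)$ and $V(0)=0$, while $V>0$ and $\nabla V\ne0$ in $\overline\Om\setminus\{0\}$. In the collar, $V$ is $C^\infty$ and $\p_\tau V\leqslant-c_2<0$.
\item[(A2)] $V$ is $C^\infty$ near the origin, with Taylor series $V_0+V_1+\ldots$, where $V_i$ is homogeneous of degree $k+i$, $k\geqslant 2$, and $V_0(x)>0$ for $x\ne0$.
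\end{itemize}
With $\nabla_s$ the gradient on $\p\Om$, we define
\begin{equation*}
\tht_j(s):=\frac{\p_\tau^jV}{j!}\Big|_{\tau=0},\qquad \tht:=\min_{\p\Om}V>0,\qquad \Tht_1:=\D\tau\big|_{\tau=0},
\end{equation*}
\begin{equation*}
G:=\nabla_s\tht_0\cdot\nabla_s\tht_1,\qquad \Phi:=G+2\tht_1\tht_2.
\end{equation*}
Fix $\kappa\in(\frac12,1)$ and take $\delta\in(0,\tau_0)$ so small that
\begin{equation}\label{2.1}
\tht_1(s)\tau\leqslant\kappa\big(V-\tht_0(s)\big)\quad\text{for}\quad0\leqslant\tau\leqslant\delta.
\end{equation}
This is possible since $V-\tht_0=\tht_1\tau+O(\tau^2)$ and $\tht_1\leqslant-c_2$. Let $\chi=\chi(\tau)$ be a smooth cut-off function equal to $1$ for $\tau\leqslant\delta/3$ and to $0$ for $\tau\geqslant2\delta/3$, extended by zero to $\Om$. The origin lies outside the collar, because $\nabla V(0)=0$.

The remainders are measured in the norms
\begin{equation*}
[w]_a:=\|z\|_{C(\overline\Om)}+h^{-1/2}\sum_{i=0}^2h^i\|\nabla^iz\|_{L_2(\Om)},\qquad\text{where}\quad z:=e^{a(\tht-V)/h}w.
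\end{equation*}
Our first statement describes the eigenfunction.

\begin{theorem}\label{thEF}
Assume {\rm(A1)}. The Dirichlet eigenvalues of $\Op$ are real, and the lowest one, $\lambda$, is positive and simple. For each $N\geqslant0$ and $a\in[0,\kappa)$, its eigenfunction normalized by $\Psi(0)=1$ satisfies
\begin{equation}\label{2.2}
\Psi=1-\chi e^{\tht_1\z}\sum_{j=0}^Nh^j\Phi_j(\z,s)+\Xi_N,\qquad[\Xi_N]_a=O(h^{N+1}).
\end{equation}
Here $\Phi_j$ is a polynomial in $\z$ of degree at most $2j$ with $C^\infty$ coefficients, $\Phi_j(0,s)=0$ for $j\geqslant1$, and
\begin{equation}\label{2.3}
\Phi_0=1,\qquad\Phi_1=\frac{\Phi}{2\tht_1}\z^2-\Big(\Tht_1+\frac{\Phi}{\tht_1^2}\Big)\z.
\end{equation}
\end{theorem}

The next statement is the main theorem of \cite{BS}, in a somewhat stronger form.

\begin{theorem}\label{thEq}
Assume {\rm(A1)}. Problem \eqref{1.2} has a unique solution, and the following hold.

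{\rm(i)} For each $N\geqslant0$ and $a\in[0,\kappa)$,
\begin{equation}\label{2.4}
u=K\Psi+\chi e^{\tht_1\z}\sum_{j=1}^Nh^jU_j(\z,s)+S_N,\qquad K:=\frac{\la1,\Psi\ra}{\lambda\la\Psi,\Psi\ra},\qquad[S_N]_a=O(h^{N+1}).
\end{equation}
Here $U_j$ is a polynomial in $\z$ of degree at most $2j-1$ with $C^\infty$ coefficients, $U_j(0,s)=0$, and
\begin{equation}\label{2.5}
U_1=-\frac{\z}{\tht_1},\quad
U_2=-\frac{\Phi}{2\tht_1^2}\z^3+\Big(\frac{\Tht_1}{\tht_1}+\frac{2G+3\Phi}{2\tht_1^3}\Big)\z^2-\Big(\frac{\Tht_1}{\tht_1^2}+\frac{2G+3\Phi}{\tht_1^4}\Big)\z.
\end{equation}
In particular, for $i=0,1,2$ and each subdomain $\om\subset\Om$, with $V_\om:=\sup_\om V$,
\begin{align}
\|\nabla^iS_N\|_{L_2(\Om)}+\e^{1-2i}\|S_N\|_{C(\overline\Om)}&=O\big(\e^{2N+3-2i}\big),\label{2.6}\\
\big\|\nabla^i\big(e^{-\frac{V}{2\e^2}}S_N\big)\big\|_{L_2(\Om)}+\e^{1-2i}\big\|e^{-\frac{V}{2\e^2}}S_N\big\|_{C(\overline\Om)}&=O\big(\e^{2N+3-2i}e^{-\frac{\tht}{2\e^2}}\big),\label{2.7}\\
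\|\nabla^iS_N\|_{L_2(\om)}+\e^{1-2i}\|S_N\|_{C(\overline\om)}&=O\big(\e^{2N+3-2i}e^{-\frac{\tht-V_\om}{2\e^2}}\big).\label{2.8}
\end{align}

{\rm(ii)} For $j\geqslant1$ put
\begin{gather*}
\mu_0:=-\int_{\p\Om}e^{-\tht_0/h}\tht_1\,ds,\qquad
\mu_j:=-\int_{\p\Om}e^{-\tht_0/h}\p_\z\Phi_j(0,s)\,ds,\\
\eta_j:=\int_{\p\Om}e^{-\tht_0/h}\p_\z U_j(0,s)\,ds.
\end{gather*}
Then $0<\mu_0=O(e^{-\tht/h})$ and $\mu_j,\eta_j=O(\mu_0)$. Define the polynomials $d_j$ in $\mu_1/\mu_0,\ldots,\mu_j/\mu_0$ by $d_0:=1$ and $d_j:=-\sum_{i=1}^jd_{j-i}\,\mu_i/\mu_0$. Write
\begin{equation*}
K=K^{(exp)}+K^{(pow)},\qquad K^{(exp)}:=\frac{\int_\Om e^{-V/h}\,dx}{h\int_{\p\Om}e^{-\tht_0/h}\,\p_\tau\Psi\,ds}.
\end{equation*}
For each $J\geqslant0$,
\begin{equation}\label{2.9}
K^{(pow)}=\sum_{j=1}^Jh^jK_j^{(pow)}+O(h^{J+1}),\qquad K_j^{(pow)}:=-\sum_{i=1}^jd_{j-i}\frac{\eta_i}{\mu_0}.
\end{equation}
In particular, $K_1^{(pow)}=-\eta_1/\mu_0$ and $K_2^{(pow)}=\mu_1\eta_1/\mu_0^2-\eta_2/\mu_0$. If {\rm(A2)} also holds, then there are constants $\alpha_j$ such that
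\begin{equation}\label{2.10}
K^{(exp)}=\frac{h^{n/k}}{\mu_0}\Big(\sum_{j=0}^Jh^{j/k}K_j^{(exp)}+O\big(h^{(J+1)/k}\big)\Big),\qquad K_j^{(exp)}:=\sum_{i=0}^{\lfloor j/k\rfloor}\alpha_{j-ki}\,d_i.
\end{equation}
The coefficients $K_j^{(exp)}$ with $j<k$ are constants, and
\begin{equation*}
K_0^{(exp)}=\int_{\R^n}e^{-V_0}\,dx,\qquad K_1^{(exp)}=\int_{\R^n}V_1e^{-V_0}\,dx=0.
\end{equation*}
\end{theorem}

We now compare these statements with the arXiv text of \cite{BS}. The hypotheses are the ones used there. The condition $\nabla V\ne0$ away from the origin is stated in its introduction. The positivity of $V_0$ appears in its Theorem~2.2 and makes the last two integrals converge. The collar is taken there to be sufficiently thin, and \eqref{2.1} makes this requirement explicit.

Estimates \eqref{2.6}--\eqref{2.8} are the twelve estimates of \cite[Thm.~2.3]{BS}. They correspond to $a=0$ and $a=\frac12$, while here any $a<1$ can be reached by reducing $\delta$. Assumption (A2) is needed only for \eqref{2.10}, so the rest also covers minima such as $x_1^2+x_2^4$ and infinitely flat minima.

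In \cite{BS} the normalization of $\Psi$ is fixed only through an expansion of the form \eqref{2.2}, that is, up to a factor $1+O(h^\infty)$. Such a factor leaves $K\Psi$ unchanged and does not affect \eqref{2.9} or \eqref{2.10}.

Finally, the expansion determines its coefficients uniquely, and our computation corrects some of the printed ones. In \cite{BS}, the expressions for $\Phi$ and $\Tht_1$ contain the coordinate-dependent determinant of the metric, which should be absent. The coefficients of $\z^2$ and $\z^3$ in $U_2$ also differ from \eqref{2.5}. The equations from which \eqref{2.3} and \eqref{2.5} can be checked are written out in Section~\ref{sec:formal}.

\section{Probabilistic interpretation}\label{sec:prob}

This section is not used in the proofs. Taking $x=0$ in \eqref{2.4} and $\kappa$ close to $1$, we get $u(0)=K+O(e^{-a\tht/h})$ for every $a<1$. Thus $K$ is the mean exit time from the bottom of the well, up to an exponentially small absolute error. For other starting points, $u=K\Psi+O(h)$ uniformly in $\overline\Om$.

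The proof follows the behaviour of the process \eqref{1.1}. The drift brings a trajectory to a small ball $B_r$, and this is what the barriers in Lemma~\ref{lm:key} express. Inside the ball, the trajectory forgets its starting point in a time at most $e^{Cr/h}$, which is the role of the Harnack inequality. For small $r$ this time is much shorter than the exit time. The functional $\ell$ in Section~\ref{sec:sol} is the average with respect to the quasi-stationary distribution.

\section{Preliminaries}\label{sec:pre}

For $w\in C^2(\overline\Om)$ we have $\Op w=-he^{V/h}\operatorname{div}(e^{-V/h}\nabla w)$. Hence $\Op$ with the Dirichlet condition is self-adjoint with respect to $\la\cdot,\cdot\ra$, its quadratic form is $h\la|\nabla w|^2,1\ra$, and
\begin{equation}\label{4.1}
\la\Op w,1\ra=F(w):=h\int_{\p\Om}e^{-\tht_0/h}\,\p_\tau w\,ds.
\end{equation}
We use the following standard facts from \cite{GT}.
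\begin{itemize}
\item[(a)] For each $h>0$, problem \eqref{1.2} is uniquely solvable. The lowest eigenvalue $\lambda>0$ is simple, and its eigenfunction is positive in $\Om$. Both $u$ and $\Psi$ belong to $C^2(\overline\Om)$ (Theorems~6.14 and~8.38, with elliptic regularity).
\item[(b)] If $|\Op w|\leqslant\Op v$ in an open set $D\subset\Om$ and $|w|\leqslant v$ on $\p D$, where $v,w\in C^2(\overline D)$, then $|w|\leqslant v$ in $D$ (Theorem~3.3).
\item[(c)] If $z>0$ solves $\D z+\mathbf{b}\cdot\nabla z+qz=0$ in $B_5$ and $|\mathbf{b}|,|q|\leqslant M$, then $\sup_{B_1}z\leqslant C_0\inf_{B_1}z$, where $C_0=C_0(n,M)\geqslant1$ (Harnack inequality, Theorem~8.20).
\item[(d)] If $z\in W_2^2(\Om)$ vanishes on $\p\Om$, then $\|z\|_{W_2^2(\Om)}\leqslant C\|\D z\|_{L_2(\Om)}$ (Lemma~9.17).
\end{itemize}

For $0\leqslant a<1$ we introduce
\begin{equation*}
W_a:=e^{a(V-\tht)/h},\qquad\rho_a:=\min\{1,W_a\},\qquad\|w\|_a:=\max_{\overline\Om}\frac{|w|}{\rho_a}.
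\end{equation*}
Since $V\geqslant0$, for $a\leqslant b$ we have
\begin{equation}\label{4.2}
\|w\|_0\leqslant\|w\|_a\leqslant\|w\|_b\leqslant e^{b\tht/h}\|w\|_0.
\end{equation}
A direct calculation gives
\begin{equation}\label{4.3}
\Op V=|\nabla V|^2-h\D V,\qquad\Op W_a=\big(a(1-a)h^{-1}|\nabla V|^2-a\D V\big)W_a.
\end{equation}
The following lemma is the core of the paper.

\begin{lemma}\label{lm:key}
Let $0<a<b<1$. For small $h$, every $w\in C^2(\overline\Om)$ with $w(0)=0$ satisfies
\begin{equation*}
\|w\|_a\leqslant C\Big(\|\Op w\|_b+\max_{\p\Om}|w|\Big),
\end{equation*}
where $C$ is independent of $w$ and $h$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $|\Op w|\leqslant\rho_b$ in $\Om$ and $|w|\leqslant1$ on $\p\Om$. Let $M:=1+\max|\nabla V|$, and let $C_0$ be the constant in (c). Fix $r>0$ such that
\begin{equation}\label{4.4}
\overline{B_{2r}}\subset\Om,\qquad r(\ln C_0+2M)\leqslant(b-a)\tht,
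\end{equation}
and put $m:=\max_{\overline{B_r}}|w|$.

Outside $B_r$ we have $|\nabla V|\geqslant c$, so \eqref{4.3} gives $\Op W_b\geqslant W_b$ and $\Op V\geqslant c^2/2$ there for small $h$. On $\p\Om$ we have $W_b\geqslant1$ and $V\geqslant\tht$. Applying (b) in $\Om\setminus\overline{B_r}$, we obtain
\begin{equation}\label{4.5}
|w|\leqslant m+W_b\quad\text{and}\quad|w|\leqslant m+CV\quad\text{in}\quad\overline\Om.
\end{equation}
Hence $|w|\leqslant m+C\rho_b$. Since $\rho_b\leqslant\rho_a$ and $e^{-a\tht/h}\leqslant\rho_a$, it remains to show that $m\leqslant Ce^{-a\tht/h}$.

Changing the sign of $w$ if necessary, we have $w(x_0)=m$ for some $x_0\in\overline{B_r}$. Put
\begin{equation*}
A:=\max_{\overline{B_{2r}}}W_b\leqslant e^{(2Mr-b\tht)/h},\qquad z:=m+2A-w.
\end{equation*}
In $B_{2r}$ we have $z\geqslant A$ by \eqref{4.5}, and so $|\Op z|=|\Op w|\leqslant A\leqslant z$. Let $y\in\overline{B_r}$ and $5h\leqslant r$. In the variable $\xi=(x-y)/h\in B_5$, the function $z$ solves
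\begin{equation*}
\D_\xi z-\nabla V\cdot\nabla_\xi z+qz=0,\qquad q:=h\,\Op z/z,\qquad|q|\leqslant1.
\end{equation*}
By (c), $z(x)\leqslant C_0z(y)$ whenever $|x-y|\leqslant h$. We go from $x_0$ to $0$ along a segment in at most $r/h+1$ such steps. As $w(0)=0$ and $z(x_0)=2A$, this gives
\begin{equation*}
m\leqslant z(0)\leqslant C_0^{r/h+1}z(x_0)\leqslant2C_0\,e^{(r\ln C_0+2Mr-b\tht)/h}\leqslant2C_0\,e^{-a\tht/h},
\end{equation*}
where the last inequality follows from \eqref{4.4}.
\end{proof}

Derivatives are controlled by an energy estimate.

\begin{lemma}\label{lm:der}
If $w\in C^2(\overline\Om)$ vanishes on $\p\Om$ and $0\leqslant a<1$, then
\begin{equation*}
[w]_a\leqslant Ch^{-1/2}\big(\|w\|_a+\|\Op w\|_a\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $A:=\|w\|_a+\|\Op w\|_a$ and $z:=w/W_a$, so that $|z|\leqslant A$. By \eqref{4.3},
\begin{equation*}
h^2\D z=(1-2a)h\nabla V\cdot\nabla z+\big(a(1-a)|\nabla V|^2-ah\D V\big)z-h\,\Op w/W_a.
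\end{equation*}
In the norm of $L_2(\Om)$ this yields $h^2\|\D z\|\leqslant C(A+h\|\nabla z\|)$. Since $\|\nabla z\|^2\leqslant\|z\|\,\|\D z\|$, we get $h\|\nabla z\|\leqslant CA$, and then $h^2\|\D z\|\leqslant CA$. It remains to apply (d).
\end{proof}

\section{Formal asymptotics}\label{sec:formal}

Let $\nabla'$ and $\D'$ be the gradient and the Laplace--Beltrami operator on the surfaces $\tau=\mathrm{const}$. In the variables $(\z,s)$,
\begin{equation*}
h\Op=-\p_\z^2+(\p_\tau V-h\D\tau)\p_\z+h\nabla'V\cdot\nabla'-h^2\D'.
\end{equation*}
The coefficients are smooth functions of $(\tau,s)$. We expand them in powers of $\tau=h\z$ and obtain a formal series $h\Op\sim\sum_{i\geqslant0}h^i\cL_i$ with
\begin{equation*}
\cL_0=-\p_\z^2+\tht_1\p_\z,\qquad\cL_1=(2\tht_2\z-\Tht_1)\p_\z+\nabla_s\tht_0\cdot\nabla_s.
\end{equation*}
Let $\cP_d$ be the set of functions $e^{\tht_1\z}p(\z,s)$, where $p$ is a polynomial in $\z$ of degree at most $d$ with coefficients in $C^\infty(\p\Om)$. A derivative in $s$ raises the degree by at most one, and in $\cL_i$ a derivative of order $l$ in $s$ is multiplied by at most $\z^{i-l}$. Hence $\cL_i\cP_d\subset\cP_{d+i}$. Moreover,
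\begin{equation*}
\cL_0(e^{\tht_1\z}p)=-e^{\tht_1\z}(p''+\tht_1p'),\qquad{}'=\p_\z.
\end{equation*}
As $\tht_1\ne0$, the operator $\cL_0$ maps $\{f\in\cP_{d+1}:f|_{\z=0}=0\}$ bijectively onto $\cP_d$. Starting from $Q_0:=e^{\tht_1\z}$, the equations
\begin{equation}\label{5.1}
\sum_{i=0}^j\cL_iQ_{j-i}=0,\qquad\sum_{i=0}^{j-1}\cL_iP_{j-i}=Q_{j-1},\qquad Q_j|_{\z=0}=P_j|_{\z=0}=0,\qquad j\geqslant1,
\end{equation}
therefore define, by induction, $Q_j=e^{\tht_1\z}\Phi_j\in\cP_{2j}$ and $P_j=e^{\tht_1\z}U_j\in\cP_{2j-1}$. The first of these equations read
\begin{gather*}
\Phi_1''+\tht_1\Phi_1'=\Phi\z-\Tht_1\tht_1,\qquad U_1''+\tht_1U_1'=-1,\\
U_2''+\tht_1U_2'=-\frac{3\Phi}{2\tht_1}\z^2+2\Big(\Tht_1+\frac{G}{\tht_1^2}\Big)\z+\frac{\Tht_1}{\tht_1},
\end{gather*}
and their solutions are given by \eqref{2.3} and \eqref{2.5}.

For $f\in\cP_d$ we write $\widehat f(x):=\chi(\tau)f(\tau/h,s)$, and we put
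\begin{equation*}
Q^N:=\sum_{j=0}^Nh^j\widehat Q_j,\qquad P^N:=\sum_{j=1}^Nh^j\widehat P_j.
\end{equation*}

\begin{lemma}\label{lm:layer}
For $0\leqslant a<\kappa$, $f\in\cP_d$ and $N\geqslant0$,
\begin{equation*}
\|\widehat f\|_a+[\widehat f]_a=O(1),\qquad\|\Op Q^N\|_a+\|\Op P^N-Q^N\|_a=O(h^N).
\end{equation*}
\end{lemma}

\begin{proof}
Let $R$ stand for any function that is supported in $\tau\leqslant\delta$ and bounded by $C(1+\z)^le^{\tht_1\z}$ for some $l$. In the collar $V\leqslant\tht_0$ and $\tht\leqslant\tht_0$, so \eqref{2.1} gives $e^{(a/\kappa)\tht_1\z}\leqslant e^{a(V-\tht_0)/h}\leqslant\rho_a$. Since $a<\kappa$, it follows that
\begin{equation}\label{5.2}
|R|\leqslant C\rho_a\,e^{-c\z}.
\end{equation}
The functions $h^i\nabla^i\widehat f$, $i\leqslant2$, are of this type. Also $h^i|\nabla^iW_a^{-1}|\leqslant CW_a^{-1}$ for $i\leqslant2$, and the $L_2$-norm of $e^{-c\z}$ over the collar is $O(h^{1/2})$. This proves the first claim.

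For each $J\geqslant0$, Taylor's formula for the coefficients of $h\Op$ gives
\begin{equation*}
h\Op\widehat f=\sum_{i=0}^Jh^i\,\widehat{\cL_if}+h^{J+1}R.
\end{equation*}
The terms with derivatives of $\chi$ are included in $h^{J+1}R$, because $1\leqslant(3h\z/\delta)^{J+1}$ on their support. We apply this to $Q_j$ and $P_j$ with $J=N-j$ and sum over $j$. By \eqref{5.1}, both $\Op Q^N$ and $\Op P^N-Q^N$ have the form $h^NR$, and \eqref{5.2} proves the second claim.
\end{proof}

\section{Asymptotics for the eigenfunction}\label{sec:ef}

In this section we prove Theorem~\ref{thEF}. Its first assertion is contained in Section~\ref{sec:pre}. We call a number $\sigma=\sigma(h)$ \emph{negligible} if $\sigma=O(e^{-b\tht/h})$ for every $b<\kappa$. This property is preserved under multiplication by powers of $h$. By \eqref{4.2}, it implies that $\|\sigma\|_b=O(h^N)$ for all $N$ and all $b<\kappa$.

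The eigenvalue $\lambda$ is negligible. Indeed, for $0<b<1$ the Lipschitz function
\begin{equation*}
\phi:=\min\Big\{1,\frac{(\tht-V)_+}{(1-b)\tht}\Big\}
\end{equation*}
vanishes on $\p\Om$ and equals $1$ where $V\leqslant b\tht$. Since $e^{-V/h}\geqslant c$ in $B_h$, we get
\begin{equation*}
\lambda\leqslant\frac{h\la|\nabla\phi|^2,1\ra}{\la\phi,\phi\ra}\leqslant Ch^{-n}e^{-b\tht/h}.
\end{equation*}

The remainder $\Xi_N=\Psi-1+Q^N$ vanishes at the origin and on $\p\Om$, and
\begin{equation*}
\Op\Xi_N=\lambda(\Xi_N+1-Q^N)+\Op Q^N.
\end{equation*}
Let $0<a<b<\kappa$. By Lemma~\ref{lm:key}, inequality \eqref{4.2} and Lemma~\ref{lm:layer},
\begin{equation*}
\|\Xi_N\|_a\leqslant C\|\Op\Xi_N\|_b\leqslant C\lambda e^{b\tht/h}\big(\|\Xi_N\|_a+1\big)+Ch^N.
\end{equation*}
Since $\lambda$ is negligible, the norm on the right can be absorbed into the left side. Thus
\begin{equation}\label{6.1}
\|\Xi_N\|_a+\|\Op\Xi_N\|_a=O(h^N),\qquad0\leqslant a<\kappa,
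\end{equation}
where the case $a=0$ follows from \eqref{4.2}. Lemma~\ref{lm:der} now gives $[\Xi_N]_a=O(h^{N-1/2})$ for every $N$. Finally,
\begin{equation*}
\Xi_N=\Xi_{N+2}-h^{N+1}\widehat Q_{N+1}-h^{N+2}\widehat Q_{N+2},
\end{equation*}
and so $[\Xi_N]_a=O(h^{N+1})$ by Lemma~\ref{lm:layer}. Theorem~\ref{thEF} is proved.

\section{Asymptotics for the solution}\label{sec:sol}

We first prove part (i) of Theorem~\ref{thEq}. Let
\begin{equation*}
\ell(w):=\frac{\la w,\Psi\ra}{\la1,\Psi\ra}.
\end{equation*}
By \eqref{6.1} with $N=0$, we have $\|\Psi-1\|_a=O(1)$ for all $a<\kappa$. Hence $0\leqslant\Psi\leqslant C$ in $\Om$ and $\Psi\geqslant\frac12$ in $B_h$, so that $\la1,\Psi\ra\geqslant ch^n$. As $\rho_ae^{-V/h}\leqslant e^{-a\tht/h}$, we obtain
\begin{equation}\label{7.1}
|\ell(w)|\leqslant Ch^{-n}e^{-a\tht/h}\|w\|_a,\qquad0\leqslant a<\kappa.
\end{equation}
In particular, $\ell(\Psi)-1=\ell(\Psi-1)$ is negligible. By self-adjointness $\lambda\ell(u)=\ell(\Op u)=1$, and by definition $\lambda K=1/\ell(\Psi)$. Therefore
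\begin{equation}\label{7.2}
\ell(u-K\Psi)=0,\qquad\text{and}\quad 1-\lambda K\ \text{ is negligible}.
\end{equation}

The remainder $S_N=u-K\Psi-P^N$ vanishes on $\p\Om$, and
\begin{equation*}
\Op S_N=1-\lambda K\Psi-\Op P^N=(1-\lambda K)\Psi-\Xi_N+(Q^N-\Op P^N).
\end{equation*}
By \eqref{7.2}, \eqref{6.1} and Lemma~\ref{lm:layer}, we have $\|\Op S_N\|_b=O(h^N)$ for all $b<\kappa$. Put $\sigma:=S_N(0)$ and $w:=S_N-\sigma$. Then $w(0)=0$, $\Op w=\Op S_N$, and $w=-\sigma$ on $\p\Om$. Lemma~\ref{lm:key} gives
\begin{equation*}
\|w\|_a\leqslant C(h^N+|\sigma|),\qquad0<a<\kappa.
\end{equation*}
The identity in \eqref{7.2} says that $\sigma=-\ell(w+P^N)$. By \eqref{7.1},
\begin{equation*}
|\sigma|\leqslant Ch^{-n}e^{-a\tht/h}(1+|\sigma|),\qquad0<a<\kappa.
\end{equation*}
Thus $\sigma$ is negligible, and $\|S_N\|_a+\|\Op S_N\|_a=O(h^N)$ for $0\leqslant a<\kappa$. Lemma~\ref{lm:der} gives $[S_N]_a=O(h^{N-1/2})$. The identity
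\begin{equation*}
S_N=S_{N+2}+h^{N+1}\widehat P_{N+1}+h^{N+2}\widehat P_{N+2}
\end{equation*}
and Lemma~\ref{lm:layer} improve this to $[S_N]_a=O(h^{N+1})$, which is \eqref{2.4}.

The cases $a=0$ and $a=\frac12$ are exactly \eqref{2.6} and \eqref{2.7}. For \eqref{2.8} we write $S_N=W_{1/2}\,z$ and apply the Leibniz rule together with \eqref{2.7}, using that $h^i|\nabla^iW_{1/2}|\leqslant Ce^{(V_\om-\tht)/(2h)}$ in $\om$ for $i\leqslant2$.

\medskip

We turn to part (ii). By \eqref{4.1}, $F(u)=\la1,1\ra$ and $F(\Psi)=\lambda\la\Psi,1\ra>0$. Hence
\begin{equation}\label{7.3}
K^{(exp)}=\frac{\la1,1\ra}{F(\Psi)},\qquad K^{(pow)}=K-K^{(exp)}=-\frac{F(u-K\Psi)}{F(\Psi)}.
\end{equation}
The bounds on $\mu_0$, $\mu_j$ and $\eta_j$ follow from $c_2\leqslant-\tht_1\leqslant C$ and $\tht_0\geqslant\tht$. Integrating only over the $h$-neighbourhood of a minimum point of $\tht_0$, we also find $\mu_0\geqslant ch^{n-1}e^{-\tht/h}$. By the trace inequality,
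\begin{equation*}
|F(w)|\leqslant Ch\,e^{-\tht/h}\|w\|_{W_2^2(\Om)}\leqslant Ch^{-n}\mu_0\,[w]_0.
\end{equation*}
On the other hand, $F(1-Q^N)=\sum_{j=0}^Nh^j\mu_j$ and $F(P^N)=\sum_{j=1}^Nh^j\eta_j$. Using \eqref{2.2} and \eqref{2.4} with $N=J+n$, we get
\begin{equation}\label{7.4}
\frac{F(\Psi)}{\mu_0}=\sum_{j=0}^Jh^j\frac{\mu_j}{\mu_0}+O(h^{J+1}),\qquad
\frac{F(u-K\Psi)}{\mu_0}=\sum_{j=1}^Jh^j\frac{\eta_j}{\mu_0}+O(h^{J+1}).
\end{equation}
All the coefficients are bounded, and the first sum starts with $1$. By the definition of $d_j$,
\begin{equation}\label{7.5}
\frac{\mu_0}{F(\Psi)}=\sum_{j=0}^Jh^jd_j+O(h^{J+1}).
\end{equation}
Formulae \eqref{7.3}--\eqref{7.5} prove \eqref{2.9}.

It remains to expand $\la1,1\ra$ under assumption (A2), which is done by Laplace's method. Let $\varphi\in C_0^\infty$ be equal to $1$ near the origin and be supported in a ball where $V$ is smooth and $V\geqslant c|x|^k$. With $t:=h^{1/k}$,
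\begin{equation*}
\la1,1\ra=t^nI(t)+O(e^{-c/h}),\qquad I(t):=\int_{\R^n}\varphi(ty)\,e^{-t^{-k}V(ty)}\,dy.
\end{equation*}
By Taylor's formula, $t^{-k}V(ty)=V_0(y)+tV_1(y)+\ldots$ is smooth in $t$ up to $t=0$. On the support of $\varphi(ty)$, its derivatives in $t$ are bounded by polynomials in $|y|$. Thus each $t$-derivative of the integrand is dominated by some $C(1+|y|)^le^{-c|y|^k}$, and $I\in C^\infty[0,1]$. Let $\alpha_j$ be the Taylor coefficients of $I$ at $0$. Then
\begin{equation*}
\alpha_0=\int_{\R^n}e^{-V_0}\,dy,\qquad\alpha_1=-\int_{\R^n}V_1e^{-V_0}\,dy=0,
\end{equation*}
since the positivity of $V_0$ forces $k$ to be even, so that $V_0$ is even and $V_1$ is odd. Multiplying the expansion of $t^nI(t)$ by \eqref{7.5} and using \eqref{7.3}, we arrive at \eqref{2.10}. Theorem~\ref{thEq} is proved.

\end{document}
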